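\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Compact Legendrian foliations]{The stability of compact Legendrian
foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In codimensions greater than two, a foliation of a closed manifold by compact
leaves may have leaves of arbitrarily large volume. We prove that this cannot
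happen for Legendrian foliations of contact five-manifolds, and that the
leaves are then spheres or projective planes. The same holds in dimension
$2n+1$ for a set of integers $n$ which has positive lower density and contains
$2,4,8,16,\dots$\,. In the other dimensions we show that a counterexample
would need a leaf of a very special homotopy type. The proof rests on a global
version of Reeb's stability theorem, valid in every codimension greater than
one, with a hypothesis involving only linear holonomy.
\end{abstract}

\maketitle

\section*{Introduction}

A foliation of a closed manifold is called \emph{compact} if all of its leaves
are compact, and \emph{stable} if, in addition, the volumes of the leaves are
bounded. Whether compactness implies stability is a question going back to
Reeb and Haefliger. For flows it is known as the periodic orbit conjecture.

The answer is affirmative in codimension two, by theorems of Epstein
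\cite{epstein}, Edwards, Millett and Sullivan \cite{ems}, and Vogt
\cite{vogt}. It is negative in all higher codimensions, as shown by Sullivan
\cite{sullivan} and by Epstein and Vogt \cite{epstein-vogt}. The problem thus
becomes to decide which geometric structures force stability. Sufficient
conditions are that the leaves be geodesics \cite{wadsley} or minimal
submanifolds \cite{rummler} of a Riemannian metric, or that some closed form
be positive on all of them \cite{ems}.

We consider this problem for \emph{Legendrian foliations}, that is, foliations
of a contact manifold of dimension $2n+1$ by $n$-dimensional leaves tangent to
the contact distribution. The case $n=1$ is covered by \cite{epstein}. As far
as we know, the problem has been open for every $n\ge2$. The closest earlier
work is that of Lange \cite{lange}. He treats foliations of projectivized
cotangent bundles by Legendrian lifts of closed hypersurfaces, and proves an
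analogue of Wadsley's theorem when the hypersurfaces are minimal.

Define the Radon--Hurwitz numbers $a_m$ by
\[
(a_1,\dots,a_8)=(2,4,4,8,8,8,8,16),\qquad a_{m+8}=16\,a_m,
\]
and call an integer $n\ge2$ \emph{regular} if there is no $m$ with $0<m<n$
such that $a_m$ divides $n-m$. The powers $2,4,8,\dots$ are regular, as are
all multiples of $16$ up to $256$, and the regular integers have lower density
greater than $1/18$ (Remark~\ref{regul}). Here is our main result.

\begin{maintheorem}\label{main}
Let $n$ be regular, for instance $n=2$. Every compact Legendrian foliation of
a closed contact manifold of dimension $2n+1$ is stable, and each of its
leaves is diffeomorphic to $S^n$ or to $\RP^n$.
\end{maintheorem}

The contact manifold is arbitrary, and no metric or homological assumption is
made. The Legendrian condition cannot be dropped: multiplying the flow of
\cite{epstein-vogt} by a circle, one obtains an unstable compact foliation of
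a closed five-manifold by surfaces.

We do not settle the problem when $n$ is not regular. What we prove for all
$n$ is the following restriction on possible counterexamples.

\begin{maintheorem}\label{alldim}
Suppose that a compact Legendrian foliation of a closed contact manifold of
dimension $2n+1\ge5$ is unstable, or has a leaf with infinite fundamental
group. Then some leaf has a finite covering homotopy equivalent to an
$S^m$-bundle over a closed nilmanifold of dimension $n-m$, where $0<m<n$ and
$a_m$ divides $n-m$.
\end{maintheorem}

Both theorems depend on a criterion that makes no reference to contact
geometry. For a leaf $L$ of a foliation, let $E(L)$ be the space of those
normal vectors, at a point of $L$, which have finite orbits under the linear
holonomy group. We call $L$ \emph{thin} if $\pi_1L$ is infinite,
$\dim E(L)\le1$, and the linear holonomy group acts trivially on $E(L)$.

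\begin{maintheorem}\label{crit}
Let a compact foliation of codimension $q\ge2$ on a closed manifold have the
property that every leaf with infinite fundamental group is thin. Then all of
its leaves have finite fundamental groups, and it is stable.
\end{maintheorem}

Theorem~\ref{crit} is proved in Section~\ref{uv}, and Theorems~\ref{main}
and~\ref{alldim} in Section~\ref{pt}. The Appendix shows where the method
stops for non-regular $n$.

\section{Outline of the argument}\label{oa}

Under the hypothesis of Theorem~\ref{crit}, let $B$ be the union of the leaves
with infinite fundamental group. Near a thin leaf, leaves of bounded volume
cannot wrap around it more than once, and they all meet a fixed transverse
arc. A compact connected family of thin leaves is therefore parametrized by a
point, an interval or a circle. Such a family has a neighborhood carrying a
closed form which is positive on the leaves. The form has only countably many
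periods, and so, by a theorem of Sierpi\'nski, a continuum made up of thin
leaves inside this neighborhood has bounded leaf volume (Section~\ref{tl}).

In Section~\ref{uv} we deduce that every leaf in $B$ belongs to a connected
family of leaves in $B$ along which the volume is unbounded. This property
passes from a compact saturated set $K\subseteq B$ to the set $K'$ of points
near which the volume is unbounded in $K$. It also passes to nested
intersections. As $K'\ne K$ by Baire's theorem, $B$ must be empty. The
operation $K\mapsto K'$ is due to Epstein \cite{epstein}. The use of closed
forms to control leaves of large volume comes from \cite{ems}.

It remains to decide when Legendrian leaves are thin. They carry flat
projective structures, a classical fact also exploited in \cite{lange}, and
those without holonomy are spheres. If the foliation is compact, an arbitrary
leaf $L$ is a limit of such spheres. We show in Section~\ref{dm} that,
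consequently, $L=\Omega/\Gamma$ for a domain $\Omega\subseteq S^n$ and the
linear holonomy group $\Gamma$.

Compactness of the nearby leaves forces all eigenvalues of elements of
$\Gamma$ to have modulus one. In Section~\ref{dd} we find that, for infinite
$\Gamma$, the domain $\Omega$ is then a hemisphere or the complement of a
great subsphere. In the first case $L$ is thin. In the second, the homotopy
invariance of the stable tangent sphere bundle shows that $n$ is not regular.

\section{Preliminaries}\label{pr}

Manifolds, foliations and contact structures are of class $C^\infty$.
Throughout, $\F$ is a compact foliation, with leaves of dimension $p\ge1$ and
codimension $q$, on a closed connected manifold $M$ with a fixed Riemannian
metric. We write $L_x$ for the leaf through $x$ and $\vol x$ for its volume.
Balls and diameters in a leaf refer to its intrinsic distance. A set is
\emph{saturated} if it is a union of leaves. For the basic facts on holonomy
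used below, see \cite[Chapter 2]{moerdijk-mrcun}.

\begin{remark}\label{tubes}
Given a leaf $L$ and $x\in L$, we denote by $r$ the projection onto $L$ of a
tubular neighborhood whose fibres are transverse to $\F$, and set
$T=r^{-1}(x)$. A loop $\gamma$ in $L$ at $x$ has a holonomy map $h_\gamma$,
defined near $x$ in $T$. A leaf $L'$ contained in the tubular neighborhood is
a finite covering of $L$, and the maps $h_\gamma$ give its monodromy on
$L'\cap T$.

If $\pi_1L$ is finite, Reeb's local stability theorem states that all leaves
passing near $x$ are such coverings. They thus have finite fundamental groups,
and $\vol$ is bounded near $x$.

By \cite{emt}, the union of the leaves with trivial holonomy is dense in $M$.
\end{remark}

\begin{remark}\label{limits}
Let $x_i\to x$ in $M$. A path in $L_x$ starting at $x$ is a limit of paths in
$L_{x_i}$ starting at $x_i$, with convergent lengths. Conversely, paths of
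bounded length in $L_{x_i}$ starting at $x_i$ subconverge to a path in $L_x$.
This has three consequences.
\begin{enumerate}
\item[(a)] Each point of the open ball of radius $\Delta$ about $x$ in $L_x$
is a limit of points of the balls of radius $\Delta$ about $x_i$ in $L_{x_i}$.
\item[(b)] A Hausdorff limit of compact saturated sets is saturated.
\item[(c)] If $\vol x_i$ is bounded, then $L_{x_i}\to L_x$ in the Hausdorff
distance. For large $i$, the map $r:L_{x_i}\to L_x$ is a covering of bounded
degree $d_i$, and $(\vol x_i)/d_i\to\vol x$.
\end{enumerate}
For (c), note that unit balls in leaves have volumes bounded away from zero,
so that a bound on volume gives a bound on diameter.
\end{remark}

\begin{lemma}\label{eigen}
All complex eigenvalues of the linear holonomy transformations of any leaf of
$\F$ have modulus one.
\end{lemma}

\begin{proof}
Otherwise, the differential at $x$ of some $h=h_\gamma$ has an eigenvalue of
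modulus less than one. The strong stable manifold of $h$ then contains a point
$y\ne x$, and $h^j(y)\to x$. The points $h^j(y)$ are distinct and lie in
$L_y$. However, a compact leaf meets a compact transverse disk in a finite
set.
\end{proof}

\begin{remark}\label{cont}
A \emph{continuum} is a nonempty compact connected metrizable space. We need
the following facts \cite[Chapters I, IV and V]{nadler}.
\begin{enumerate}
\item[(i)] In a compact metric space, nested intersections of continua are
continua, and any sequence of continua has a subsequence converging, in the
Hausdorff distance, to a continuum.
\item[(ii)] A component of a compact metric space has arbitrarily small
neighborhoods which are both open and closed.
\item[(iii)] If $A$ is a closed proper subset of a continuum, each component
of $A$ meets the frontier of $A$.
\item[(iv)] (Sierpi\'nski) If a continuum is the union of countably many
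pairwise disjoint closed sets, only one of them is nonempty.
\end{enumerate}
\end{remark}

\section{Thin leaves}\label{tl}

In this section and the next, $\F$ satisfies the hypothesis of
Theorem~\ref{crit}. We also assume its leaves to be coherently oriented. This
is no restriction, since the hypothesis lifts to a two-fold covering and the
conclusion descends from it.

\begin{lemma}\label{degone}
Let $L$ be a thin leaf, with $x,r,T$ as in Remark~\ref{tubes}.
\begin{enumerate}
\item[(a)] If $x_i\to x$ and $\vol x_i$ is bounded, then $L_{x_i}$ is a
section of $r$ for large $i$.
\item[(b)] Some smooth open arc $A\subseteq T$ through $x$ contains all points
of $T$, close to $x$, whose leaves are sections of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $T$ with a ball in $\R^q$ centered at $x$, and set $E=E(L)$. Let
$\gamma_1,\dots,\gamma_l$ generate a subgroup $H$ of finite index in $\pi_1L$.
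The differential at $x$ of the map
\[
y\mapsto(h_{\gamma_1}(y)-y,\dots,h_{\gamma_l}(y)-y)
\]
has as its kernel the space of $H$-invariant vectors, which equals $E$. If
$E=\{0\}$, then $x$ is an isolated zero of this map. If $\dim E=1$, some $q-1$
of its components have independent differentials at $x$, and so its zeros near
$x$ lie on a smooth arc $A_H$ tangent to $E$. Taking $H=\pi_1L$, we get (b).

In (a), Remark~\ref{limits}(c) shows that the leaves $L_{x_i}$ are eventually
coverings of $L$ of degrees at most $d$, for some $d$, and that the finite
sets $L_{x_i}\cap T$ converge to $\{x\}$. Let $H$ be the intersection of the
finitely many subgroups of $\pi_1L$ of index at most $d$. It fixes these sets
pointwise. If $E=\{0\}$, it follows that $L_{x_i}=L$ for large $i$.

If $\dim E=1$, the sets eventually lie in $A_H$. Choose a linear function $t$
on $\R^q$, nonzero on $E$, as a parameter on $A_H$ near $x$. For each $\gamma$
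in a finite generating set of $\pi_1L$, the function $t\circ h_\gamma$ on
$A_H$ has derivative $1$ with respect to $t$ at $x$, as $L$ is thin. For large
$i$, the permutation $h_\gamma$ of $L_{x_i}\cap T$ thus preserves the order
given by $t$, and so is the identity. Since the monodromy is transitive,
$L_{x_i}\cap T$ is a single point.
\end{proof}

Let $B$ be the union of all leaves with infinite fundamental group. By
Remark~\ref{tubes}, it is compact. We denote by $\cB$ the set of these leaves,
with the distance
\[
d_{\mathrm{Hausdorff}}(L,L')+|\vol L-\vol L'|.
\]
Lemma~\ref{degone}(a) and Remark~\ref{limits}(c) show that
\begin{equation}\label{conv}
\text{if $x_i\to x$ in $B$ and $\vol x_i$ is bounded, then $L_{x_i}\to L_x$ in
$\cB$.}
\end{equation}
Hence, for any $c$, the leaves in $\cB$ of volume at most $c$ form a compact
subset of $\cB$, and their union is compact in $M$. In particular, $\cB$ is
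locally compact and $\sigma$-compact. Also, by Lemma~\ref{degone},
\begin{equation}\label{chart}
\begin{array}{l}
\text{the map $L'\mapsto L'\cap T$ sends a small closed ball about $L$ in
$\cB$}\\
\text{homeomorphically onto a compact subset of the arc $A$.}
\end{array}
\end{equation}

\begin{lemma}\label{calib}
The union $Y$ of the leaves forming a continuum $\cC\subseteq\cB$ has an open
neighborhood $U$ in $M$ such that
\begin{enumerate}
\item[(a)] some closed $p$-form $\beta$ on $U$ is positive on $T\F$,
\item[(b)] no leaf with finite fundamental group is contained in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\cC$ has more than one element. Given $L\in\cC$, let
$S\subseteq A$ correspond to the part of $\cC$ in the ball of \eqref{chart}.
For a sufficiently short closed subarc $J$ having $x$ in its interior,
$S\cap J$ corresponds to a closed proper neighborhood of $L$ in $\cC$, lying
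in the open ball. Its frontier in $\cC$ can only correspond to endpoints of
$J$. By Remark~\ref{cont}(iii), each component of $S\cap J$ contains an
endpoint of $J$. Thus $S$ coincides near $x$ with a nondegenerate interval.

The leaves of $\cC$ near $L$ are sections of $r$, and they depend smoothly on
the point of this interval, being obtained from it by lifting paths. By
\eqref{conv}, they fill a neighborhood of $L$ in $Y$. Therefore $Y$ is a
compact submanifold of $M$, possibly with boundary, fibred by the leaves over
an interval or a circle.

If the base is an interval, we enlarge $Y\cong L\times[0,1]$ slightly to a
submanifold $Y^+\cong L\times\R$. If the base is a circle, or $\cC=\{L\}$, we
set $Y^+=Y$. In each case $Y^+$ carries a closed $p$-form positive on the
leaves of $\cC$. Only the circle case needs comment. There $Y$ is the mapping
torus of an orientation-preserving diffeomorphism $\phi$ of $L$. For a
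positive volume form $\omega$ on $L$, we have $\phi^*\omega-\omega=d\eta$ with
some $\eta$. We then use the form $\omega+d(\chi\eta)$ on $L\times[0,1]$,
where $\chi:[0,1]\to[0,1]$ equals $0$ near $0$ and $1$ near $1$.

Let $\beta$ be the pullback of this form to a tubular neighborhood of $Y^+$.
It is positive on $T\F$ along $Y$, and hence on a neighborhood $U$ of $Y$,
which proves (a).

If a leaf $L'\subseteq U$ had finite fundamental group, the resulting map from
its compact universal covering $\widetilde L'$ into $Y^+$ would lift to the
universal covering of $Y^+$. The latter is homotopy equivalent to the
noncompact connected $p$-manifold $\widetilde L$, and so has no cohomology in
degree $p$. The integral of $\beta$ over $\widetilde L'$ would then vanish,
contrary to (a).
\end{proof}

With $\cC,Y,U,\beta$ as in Lemma~\ref{calib}, fix a compact neighborhood
$N\subseteq U$ of $Y$. We call $\int_L\beta$ the \emph{period} of a leaf
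$L\subseteq U$. For some constant $c\ge1$,
\begin{equation}\label{compar}
c^{-1}\vol L\,\le\,\textstyle\int_L\beta\,\le\,c\vol L\quad\text{for every
leaf }L\subseteq N.
\end{equation}
Leaves close to $L$ in $\cB$ are sections of $r$ close to $L$. Thus
\begin{equation}\label{locon}
\text{the period is locally constant on the open set }
\{L\in\cB:L\subseteq U\}.
\end{equation}

\begin{lemma}\label{sierp}
The leaves contained in any saturated continuum $C\subseteq B\cap N$ form a
continuum in $\cB$.
\end{lemma}

\begin{proof}
Let $C_\lambda$ be the union of the leaves in $C$ with period $\lambda$. By
\eqref{compar}, \eqref{conv} and \eqref{locon}, each $C_\lambda$ is closed.
Only countably many of these sets are nonempty, as $H_p(U,\Z)$ is countable.
Remark~\ref{cont}(iv) gives $C=C_\lambda$ for a single $\lambda$. Thus $\vol$
is bounded on $C$ and, by \eqref{conv}, the map $C\ni x\mapsto L_x\in\cB$ is
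continuous.
\end{proof}

\section{Families of unbounded volume}\label{uv}

We begin with a way of producing saturated continua. The frontier of a set $N$
is denoted by $\partial N$.

\begin{lemma}\label{balls}
Let $N$ be a compact neighborhood of a leaf $L_x$. Suppose that $x_i\to x$ and
no $L_{x_i}$ is contained in $\Int N$. Then some saturated continuum
$C\subseteq N$ contains $x$, meets $\partial N$, and consists of limits of
points of $L_{x_i}$, taken along a subsequence.
\end{lemma}

\begin{proof}
Let $R_i$ be the distance in $L_{x_i}$ from $x_i$ to
$L_{x_i}\smallsetminus\Int N$. By Remark~\ref{limits}, $R_i\to\infty$. For
large $i$, the closed ball $D_i$ of radius $R_i$ about $x_i$ in $L_{x_i}$ lies
in $N$ and meets $\partial N$. Let $C$ be the Hausdorff limit of a subsequence
of these balls. We only need to show that $C$ is saturated.

Let $y_i\in D_i$ converge to $y\in C$, and fix $\Delta$ greater than the
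diameter of $L_y$. Once $R_i\ge\Delta$, a shortest path from $y_i$ to $x_i$ in
their leaf contains a point $z_i$ within distance $\Delta$ of $y_i$ and within
distance $R_i-\Delta$ of $x_i$. The ball of radius $\Delta$ about $z_i$ then
lies in $D_i$. A subsequence of the $z_i$ converges to some $z\in L_y$, and
the open ball of radius $\Delta$ about $z$ is all of $L_y$. Now
$L_y\subseteq C$ by Remark~\ref{limits}(a).
\end{proof}

For a compact saturated set $K\subseteq B$, let $\cB(K)$ be the closed subset
of $\cB$ formed by the leaves contained in $K$. We say that
\begin{equation}\label{ample}
\text{$K$ is \emph{ample} if it is nonempty and no component of $\cB(K)$ is
compact.}
\end{equation}
Let $K'$ be the set of limits of sequences $x_i\in K$ with
$\vol x_i\to\infty$. It is a compact subset of $K$, and is saturated by
Remark~\ref{limits}(a).

\begin{lemma}\label{start}
If $B$ is nonempty, it is ample.
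\end{lemma}

\begin{proof}
Suppose that $\cB$ has a compact component $\cC$, and choose $Y,U,N$ for it as
in Section~\ref{tl}. Fix $x\in Y$ and a sequence $x_i\to x$ of points on
leaves with trivial holonomy. As $q\ge2$, these leaves are not thin, and so
they have finite fundamental groups. None of them can be a finite covering of
$L_x$, so that $\vol x_i\to\infty$ by Remark~\ref{limits}(c). None of them
lies in $N$, by Lemma~\ref{calib}(b).

Lemma~\ref{balls} now provides a saturated continuum $C\subseteq N$ joining
$x$ to $\partial N$. Since $\vol$ is unbounded near each point of $C$,
Remark~\ref{tubes} gives $C\subseteq B$. By Lemma~\ref{sierp}, the leaves in
$C$ form a connected subset of $\cB$ containing $L_x$. Hence
$C\subseteq Y\subseteq\Int N$, a contradiction.
\end{proof}

\begin{lemma}\label{deriv}
If $K$ is ample, then $K'$ is ample and $K'\ne K$.
\end{lemma}

\begin{proof}
As $\cB(K)$ is noncompact, $\vol$ is unbounded on $K$, and $K'$ is nonempty.
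By Baire's theorem, one of the compact sets $\{x\in K:\vol x\le j\}$,
$j=1,2,\dots$, has an interior point in $K$. Thus $K'\ne K$.

Suppose that $\cB(K')$ has a compact component $\cC$, and choose $Y,U,\beta,N$
for it. Fix $x\in Y$ and $x_i\in K$ with $x_i\to x$ and $\vol x_i\to\infty$.
It suffices to find
\begin{equation}\label{goal}
\text{a saturated continuum $C\subseteq K'\cap N$ joining $x$ to
$\partial N$.}
\end{equation}
Indeed, Lemma~\ref{sierp} will then give $C\subseteq Y\subseteq\Int N$, which
is absurd. If infinitely many $L_{x_i}$ are not contained in $\Int N$,
Lemma~\ref{balls} yields \eqref{goal}. We may therefore assume that
$L_{x_i}\subseteq\Int N$ for all $i$.

Let $\cN_i$ be the set of leaves contained in $K\cap N$ and having the same
period as $L_{x_i}$. By \eqref{compar} and \eqref{locon}, it is compact in
$\cB$. Let $\cD_i$ be the component of $L_{x_i}$ in $\cN_i$.

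Some leaf of $\cD_i$ must meet $\partial N$. Otherwise, by \eqref{locon},
$\cN_i$ would be a neighborhood of $\cD_i$ in $\cB(K)$.
Remark~\ref{cont}(ii) would then provide a compact open subset of $\cB(K)$
containing $L_{x_i}$, contrary to ampleness of $K$.

The union of the leaves of $\cD_i$ is thus a saturated continuum in $K\cap N$
joining $x_i$ to $\partial N$. On it, $\vol\ge c^{-2}\vol x_i$ by
\eqref{compar}. In view of Remark~\ref{limits}(b), the Hausdorff limit of a
subsequence of these continua satisfies \eqref{goal}.
\end{proof}

\begin{lemma}\label{chain}
The intersection $K$ of a nonempty family of ample sets $K_j$, totally ordered
by inclusion, is ample.
\end{lemma}

\begin{proof}
Clearly $K$ is nonempty, compact and saturated. Fix a leaf $L\subseteq K$. In
the one-point compactification $\cB\cup\{\infty\}$, the component of $L$ in
$\cB(K_j)$, together with $\infty$, is a continuum. These continua are nested,
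and so their intersection is a continuum
$\mathcal{Z}\subseteq\cB(K)\cup\{\infty\}$ containing $L$ and $\infty$.

For any $v>\vol L$, apply Remark~\ref{cont}(iii) to the set of leaves in
$\mathcal{Z}$ of volume at most $v$. It follows that the component of $L$ in
$\cB(K)$ contains a leaf of volume $v$. This component is therefore
noncompact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
If $B$ were nonempty, Lemmas~\ref{start} and~\ref{chain} and Zorn's lemma
would give a minimal ample set, contradicting Lemma~\ref{deriv}. Thus all
leaves have finite fundamental groups. By Remark~\ref{tubes}, $\vol$ is
locally bounded on $M$, and hence bounded.
\end{proof}

\section{The developing map of a Legendrian leaf}\label{dm}

In this section and the next, $\F$ is a compact Legendrian foliation,
$\dim M=2n+1\ge5$, and the contact distribution is the kernel of a global
$1$-form $\alpha$. For a real vector space $V$, we denote by $S(V)$ the sphere
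of rays in $V$, and by $P(V)$ the projective space.

Fix a leaf $L$, a point $x\in L$ and the universal covering
$\pi:\widetilde L\to L$. The conormal bundle of $\F$ has rank $n+1$. Along the
leaves it carries the flat Bott connection,
$\nabla_X\lambda=d\lambda(X,\,\cdot\,)$. Let $V$ be its fibre at $x$, and
$\Gamma\subseteq\mathrm{GL}(V)$ its holonomy group over $L$. The action of
$\Gamma$ on $V^*$ is the linear holonomy of $L$.

The form $\alpha$ is a nowhere-zero section of the conormal bundle. Parallel
transport of its values to $x$ defines an equivariant map
\begin{equation}\label{dev}
\delta:\widetilde L\to S(V).
\end{equation}
As $d\alpha$ is nondegenerate on $\ker\alpha$, the form $\nabla_X\alpha$ is
not a multiple of $\alpha$ for any nonzero $X$ tangent to $L$. Thus $\delta$
is a local diffeomorphism. If $\Gamma$ is trivial, $\delta$ descends to the
closed manifold $L$, where it is a covering. Since $n\ge2$,
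\begin{equation}\label{sphere}
\text{on a leaf with trivial holonomy, $\delta$ is a diffeomorphism onto
$S(V)$.}
\end{equation}

\begin{lemma}\label{klein}
The group $\Gamma$ acts freely and properly on the connected open set
$\Omega=\delta(\widetilde L)$, and $\Omega/\Gamma$ is diffeomorphic to $L$. In
particular, $\Gamma$ is discrete. It is infinite whenever $\pi_1L$ is.
\end{lemma}

\begin{proof}
Choose points $y_i\in T$, converging to $x$, on leaves $L_i$ with trivial
holonomy. A chart on $T$ identifies the conormal space at $y_i$ with $V$, and
\eqref{sphere} gives diffeomorphisms $\delta_i:L_i\to S(V)$. Lifting paths
through $r$, we obtain maps $f_i$ into $L_i$, defined on any given compact
subset of $\widetilde L$ for large $i$, with $r\circ f_i=\pi$. On compact
sets, $f_i\to\pi$ and $\delta_i\circ f_i\to\delta$ in the $C^\infty$ topology.

Suppose that $\delta(a)=\delta(b)$. As $\delta$ is a local diffeomorphism at
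$b$, there are points $b_i\to b$ with $\delta_i(f_i(b_i))=\delta_i(f_i(a))$.
Hence $f_i(b_i)=f_i(a)$, so that $\pi(b_i)=\pi(a)$ and, in the limit,
$\pi(b)=\pi(a)$. Consequently, $\pi=\Pi\circ\delta$ for a local diffeomorphism
$\Pi:\Omega\to L$ whose fibres are the orbits of $\Gamma$.

If $g\in\Gamma$ fixes a point of $\Omega$, the relation $\Pi\circ g=\Pi$ shows
that it fixes all nearby points. Then $g$ is a positive multiple of the
identity, and $g=\mathrm{Id}$ by Lemma~\ref{eigen}. The $\Gamma$-translates of
an open set on which $\Pi$ is injective are therefore pairwise disjoint, so
that $\Pi$ is a regular covering with the deck group $\Gamma$.

Finally, if $\Gamma$ is finite, then $\Omega$ is compact. It thus equals
$S(V)$, and $\pi_1L\cong\Gamma$.
\end{proof}

\section{Domains with distal holonomy}\label{dd}

We keep the notation of Section~\ref{dm}, and assume that $\pi_1L$ is
infinite.

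According to Conze and Guivarc'h \cite{conze-guivarch}, if all eigenvalues of
all elements of a subgroup of $\mathrm{GL}(V)$ have modulus one, then the
subgroup preserves a flag
\begin{equation}\label{flag}
\{0\}=V_0\subset V_1\subset\dots\subset V_s=V
\end{equation}
and a Euclidean norm on each quotient $V_i/V_{i-1}$. By Lemma~\ref{eigen},
this applies to $\Gamma$.

A product $g$ of $\ell$ elements of a finite symmetric generating set of
$\Gamma$ therefore has $\|g^{\pm1}\|=O(\ell^s)$. By discreteness, there is
$\varepsilon>0$ with $\|g-g'\|\ge\varepsilon/\|g^{-1}\|$ for all distinct
$g,g'\in\Gamma$. Thus $\Gamma$ has polynomial growth, and it is virtually
nilpotent by Gromov's theorem \cite{gromov}. We fix a torsion-free nilpotent
subgroup $\Gamma_0$ of finite index. By Malcev's theorem,
\begin{equation}\label{nil}
\text{$\Gamma_0$ is the fundamental group of a closed nilmanifold $X$.}
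\end{equation}

The completeness argument in the next proof adapts one used for affine
manifolds by Fried, Goldman and Hirsch \cite{fgh} and by Fried \cite{fried}.
Projective manifolds with nilpotent holonomy were studied by Benoist
\cite{benoist}.

\begin{lemma}\label{domain}
Either $\Omega$ is an open hemisphere, or $\Omega=S(V)\smallsetminus S(W)$ for
a $\Gamma$-invariant subspace $W$ of dimension $k$, where $0<k<n$.
\end{lemma}

\begin{proof}
Let $\hO\subseteq V\smallsetminus\{0\}$ be the cone over $\Omega$. The group
$\Gamma\times(0,\infty)$ acts on $\hO$ freely, properly and cocompactly. It
thus preserves a complete Riemannian metric $\hat g$. We claim that
\begin{equation}\label{slice}
\text{if $v\in\hO\cap(V_i\smallsetminus V_{i-1})$, then
$v+V_{i-1}\subseteq\hO$.}
\end{equation}
Let $\Sigma=\hO\cap(v+V_{i-1})$, a closed submanifold of $\hO$. Fix $l$ with
$1\le l<i$ and a unit vector $e\in V_l/V_{l-1}$. For $u\in\Sigma$, let $Z(u)$
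be the $\hat g_u$-shortest vector in $V_l$ projecting onto $e$. This defines a
smooth vector field $Z$ on $\Sigma$.

Write $u=\lambda gu_0$, with $\lambda>0$, $g\in\Gamma$ and $u_0$ in a fixed
compact subset of $\hO$. Then $u_0\in V_i$. In $V_i/V_{i-1}$, the norm of the
class of $v$ is $\lambda$ times that of the class of $u_0$, and so $\lambda$
is bounded away from zero on $\Sigma$. By invariance, the length of $Z(u)$ is
the least $\hat g_{u_0}$-length of a vector in $V_l$ projecting onto
$\lambda^{-1}g^{-1}e$. As $g^{-1}e$ is a unit vector, $Z$ has bounded length,
and hence is complete.

The time-$t$ flow of $Z$ changes $u$ by a vector of $V_l$ congruent to $te$
modulo $V_{l-1}$. Using such flows for $l=i-1,\dots,1$ in turn, we can join
$v$ within $\Sigma$ to any point of $v+V_{i-1}$. This proves \eqref{slice}.

Let $j$ be the least index with $\hO\cap V_j\ne\varnothing$, and set
$W=V_{j-1}$, $k=\dim W$. If $i>j$, each ray in $V_i/V_{i-1}$ is represented by
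a point of $\hO$, obtained by adding a small vector to a point of
$\hO\cap V_j$. Hence $V\smallsetminus V_j\subseteq\hO$ by \eqref{slice}.

The image $O$ of $\hO\cap V_j$ in $S(V_j/W)$ is nonempty and open. It is the
union of the $\Gamma$-translates of a compact subset, and $\Gamma$ acts on
$S(V_j/W)$ by isometries. So $O$ contains a ball of fixed radius about each of
its points, and is closed. There are now two cases.

If $O=S(V_j/W)$, then $\hO=V\smallsetminus W$ by \eqref{slice}. Here $k>0$
because the infinite group $\Gamma$ acts properly on $\Omega$, and $k<n$
because $\Omega$ is connected.

Otherwise, $\dim V_j/W=1$ and $O$ is a single point. Then $\hO$ is the
complement in $V$ of a closed half-space of $V_j$, and so is star-shaped about
any point of $\hO\cap V_j$. Both $\Omega$ and the $k$-dimensional hemisphere
$\Omega\cap S(V_j)$ are thus contractible. Their quotients by $\Gamma$ are
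closed aspherical manifolds with the same fundamental group, which gives
$k=n$. Therefore $V_j=V$ and $\Omega$ is a hemisphere.
\end{proof}

\begin{lemma}\label{hemi}
If $\Omega$ is an open hemisphere, $L$ is thin.
\end{lemma}

\begin{proof}
Let $\Omega$ be given by $\phi_0>0$, where $\phi_0\in V^*$. The elements of
$\Gamma$ multiply $\phi_0$ by positive factors, all equal to $1$ by
Lemma~\ref{eigen}. If $\phi\in V^*$ has a finite orbit, $\phi/\phi_0$ is an
affine function on $\Omega\cong\R^n$, invariant under a subgroup of finite
index in $\Gamma$. By cocompactness it is bounded, and hence constant. Thus
$E(L)=\R\phi_0$.
\end{proof}

For the other case we use two facts from homotopy theory. First, a homotopy
equivalence of closed manifolds preserves the stable fibre homotopy type of
the tangent bundle \cite[Theorem 3.6]{atiyah}. Secondly, if the sum of $k$
copies of the tautological line bundle $\xi$ over $\RP^m$ is stably fibre
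homotopy trivial, then $a_m$ divides $k$ \cite[Example 6.3]{adams}.

\begin{lemma}\label{radon}
Let $\Omega=S(V)\smallsetminus S(W)$, with $0<k=\dim W<n$, and set $m=n-k$.
Then $\dim X=k$, the manifold $\Omega/\Gamma_0$ is homotopy equivalent to an
$S^m$-bundle over $X$, and $a_m$ divides $k$.
\end{lemma}

\begin{proof}
Being torsion-free, $\Gamma_0$ acts freely, as well as properly and
cocompactly, on $\Omega'=P(V)\smallsetminus P(W)$. With $X$ as in \eqref{nil},
consider the closed manifolds
\[
X_1=\Omega'/\Gamma_0,\qquad X_2=(\widetilde X\times P(V/W))/\Gamma_0.
\]
The space $(\widetilde X\times\Omega')/\Gamma_0$ is a bundle with contractible
fibres over each of them. Hence $X_1$ and $X_2$ are homotopy equivalent. Their
dimensions then agree, and so $\dim X=k$. The same argument, with spheres in
place of projective spaces, gives the claim about $\Omega/\Gamma_0$.

A complement of $W$ in $V$ defines a copy of $\RP^m$ in $\Omega'$, and thus in
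$(\widetilde X\times\Omega')/\Gamma_0$. Pulled back to this $\RP^m$, the
bundle $TX_1$ is the restriction of the tangent bundle of $P(V)$, which is
stably isomorphic to $(n+1)\xi$. The projection into $X_2$ identifies $\RP^m$
with a fibre of $X_2\to X$. The fibre has trivial normal bundle, so that the
pullback of $TX_2$ is stably isomorphic to $(m+1)\xi$.

By the first fact quoted above, these two bundles have the same stable fibre
homotopy type. Their difference $k\xi$ is therefore stably fibre homotopy
trivial, and the second fact shows that $a_m$ divides $k$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{alldim}}\label{pt}

In Theorem~\ref{alldim} we may pass to a two-fold covering, and so assume that
there is a global contact form. The codimension of $\F$ is $n+1\ge3$. By
Theorem~\ref{crit} and the hypothesis, some leaf $L$ with infinite fundamental
group is not thin. Lemma~\ref{hemi} shows that its domain $\Omega$ is not a
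hemisphere. Lemmas~\ref{domain} and~\ref{radon} now give the assertion for the
finite covering $\Omega/\Gamma_0$ of $L$.

If $n$ is regular, no integer $m$ as in Theorem~\ref{alldim} exists. Thus $\F$
is stable, and every leaf $L$ has a finite fundamental group. The map
\eqref{dev} is then a diffeomorphism. It is defined even without a global
contact form, since the contact distribution becomes coorientable over
$\widetilde L$, and it is then equivariant up to sign.

Hence $L$ is the quotient of $S^n$ by a finite group of linear maps acting
freely. Regularity, applied to $m=1$, shows that $n$ is even. A nontrivial
element $g$ of the group then has the eigenvalue $-1$, so that $g^2$ has a
fixed point and $g^2=\mathrm{Id}$. As $1$ is not an eigenvalue of $g$, we get
$g=-\mathrm{Id}$. Therefore $L$ is $S^n$ or $\RP^n$, which proves
Theorem~\ref{main}.

\begin{remark}\label{regul}
We verify the claims made in the Introduction about regular integers. Each
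$a_m$ is a power of $2$ greater than $m$. Suppose that $0<m<n$ and $a_m$
divides $n-m$.

If $n$ were a power of $2$, then $a_m$, being less than $n$, would divide $n$
and hence $m$, which is impossible.

If $16$ divides $n$, then $\min(a_m,16)$ divides $m$. So $m=16j$ for some
$j\ge1$, and $n-16j$ is a positive multiple of $a_m=256^j$. In particular,
$n\ge272$. Moreover, the number of non-regular multiples of $16$ not exceeding
$t$ is at most $\sum_{j\ge1}t/256^j=t/255$. The regular integers thus have
lower density at least $1/16-1/255>1/18$.
\end{remark}

\section{Further consequences}\label{fc}

Let $\F$ be a compact Legendrian foliation of a closed contact manifold $M$ of
dimension $2n+1\ge5$.

First, \emph{if $n$ is regular and the contact structure is cooriented, then
$M$ is contactomorphic to the cosphere bundle of a closed $(n+1)$-dimensional
orbifold, with the leaves as the fibres. The singular points of the orbifold
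are finite in number and modelled on $\R^{n+1}/\{\pm\mathrm{Id}\}$.}

Given Theorem~\ref{main}, this follows by the standard argument for Legendrian
fibrations, cf.\ \cite{pang}. By Reeb's theorem, a saturated neighborhood of a
leaf $L$ has the form $(S^n\times T)/\pi_1L$. The pullback of the contact form
annihilates the $S^n$ factors, and so defines a map from $S^n\times T$ into
the cosphere bundle of $T$. On each factor this map is a diffeomorphism, as in
\eqref{sphere}. It is thus an equivariant contactomorphism. Being canonical,
these maps fit together over the leaf space. By Lemma~\ref{klein}, a
nontrivial group $\pi_1L$ acts on the tangent space of $T$ as
$\{\pm\mathrm{Id}\}$.

Secondly, \emph{for every even $n$, regular or not, $\F$ is stable provided
that its leaves with infinite fundamental group are aspherical.} Indeed, as
$a_1=2$, the integer $m$ in Theorem~\ref{alldim} would be at least $2$. The
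leaf described there would have infinite fundamental group and nontrivial
$\pi_m$.

\section*{Appendix: The remaining dimensions}

The divisibility condition in Lemma~\ref{radon} cannot be improved by studying
the projective structure of a single leaf. Let $n=m+k$, where $m,k>0$ and
$a_m$ divides $k$. The Radon--Hurwitz construction provides a bilinear map
$\R^{m+1}\times\R^k\to\R^k$, written $(u,w)\mapsto uw$, with $|uw|=|u||w|$.
Let $z\in\Z^k$ act on $\R^{m+1}\times\R^k$ by
\[
(u,w)\mapsto(u,w+uz).
\]
These transformations are unipotent. They act freely and properly on the open
set $u\ne0$ in $S^n$, and the quotient is diffeomorphic to $S^m\times T^k$.
The invariant linear functionals form a space of dimension $m+1\ge2$, so that
a leaf with this projective structure would not be thin.

Such leaves can move in families of dimension greater than one. The closed
form of Lemma~\ref{calib} then need not exist, as the fibre of a bundle over a
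base of dimension at least two may be null-homologous. We do not know whether
leaves of this kind occur in a compact Legendrian foliation of a closed
manifold. The first undecided case is $n=3$, with the model $S^1\times T^2$.

\end{document}
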